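# Quarkonium: Exact Bounds on Open-Flavor Spin Splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling to pairs of heavy mesons induces spin splittings in quarkonium. These have been calculated model by model, or constrained to first order in the spin splittings. I derive bounds that hold to all orders, for any coupling strength, and for any pair-creation amplitude and meson–meson force that respect heavy-quark spin symmetry. For a bound multiplet, the triplet masses confine the singlet to a window that cannot be narrowed. For $h_b(1P)$ it extends from $0.48$ MeV below the $\chi_b$ centroid to $1.89$ MeV above. With a condition on threshold behavior, I extend the analysis across the $D\bar D$ threshold to the missing $\eta_{c2}$.

## 1. The Return of Threshold Spectroscopy

The narrow charmonium levels sought in 2004 have been arriving. Quigg's account [1] of his work with Eichten and Lane [2] argued that open-charm channels rearrange the 1D multiplet, and that $1^3D_3$ should appear as a narrow $D\bar D$ resonance. Belle has since found $\psi_2(3823)$ [3], and LHCb has found $\psi_3(3842)$ in $D\bar D$ [4]. Only the singlet $\eta_{c2}$ is missing. Meanwhile the P-wave singlet–centroid splitting has been calculated in perturbative QCD to N⁴LO, with a view to measuring $\alpha_s$ [5].

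Both developments make it important to know how far open-flavor channels can move a singlet relative to its triplet partners. References [1,2] answered this question in the Cornell model [6]. I shall answer it for a whole class of Hamiltonians at once.

## 2. What Is Known about Induced Splittings

Barnes and Swanson [7] showed that meson loops shift all members of a multiplet equally when spin splittings are neglected. Burns [8] added the first-order terms, for noninteracting mesons and states below threshold. At that order, loops induce only a spin-orbit force. The "ultrafine" splitting between the singlet and the triplet centroid is simply multiplied by the $Q\bar Q$ probability.

The induced ultrafine splitting therefore lies entirely in the higher orders, and I know of no earlier bound on them. Burns noticed that, in the models he surveyed, loops tend to leave the singlet above the centroid, and always order the mass shifts in the same way. Lebed and Swanson [9] proposed the ultrafine splitting as a test of pure $Q\bar Q$ content.

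The Born–Oppenheimer approach now incorporates both threshold splittings and meson–meson forces [10–12]. Its results are numerical solutions for particular potentials.

## 3. Coupling to Open-Flavor Channels

Consider a $Q\bar Q$ multiplet of orbital angular momentum $L$, with arbitrary bare masses $M_a^0$. The label $a$ is $s$ for the singlet and $J$ for a triplet. Mixing with other $Q\bar Q$ levels will be restored in §4.

The multiplet couples to pairs of ground-state heavy mesons. These have heavy spin $\mathbf S=\mathbf s_1+\mathbf s_2$, light spin $\mathbf j=\mathbf j_1+\mathbf j_2$, and relative orbital angular momentum $\ell$. Their Hamiltonian is

$$
h+\Delta K,\qquad K=\mathbf s_1\!\cdot\mathbf j_1+\mathbf s_2\!\cdot\mathbf j_2 , \tag{1}
$$

where $\Delta$ is the vector–pseudoscalar splitting. The eigenvalues $K=-\frac32,-\frac12,\frac12$ belong to $D\bar D$, $D\bar D^*$, $D^*\bar D^*$, or their $B$ analogues. I make two assumptions.

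* The operator $h$ and the pair-creation vertex do not act on the heavy spins. They are invariant under rotations, $P$, and $C$.
* The spectrum of $h$ lies at or above an energy $T$. If meson–meson forces alone do not bind, $T$ is the spin-averaged threshold.

Otherwise $h$ and the vertex are arbitrary. In particular, $h$ may contain pion exchange, tensor forces, and any number of light flavors.

Because $CP$ conserves $j$, we have $h=h_1\oplus h_0$. Parity makes $\ell-L$ odd, so the vertex produces a state $v$ with $j=1$ and $\ell=L\pm1$, coupled to $L$. I take $v$ to be normalizable, and call the space of such states $\mathcal S$. The physical masses obey

$$
M_a=M_a^0-F_a(M_a),\qquad F_a(E)=\langle v_a|(h+\Delta K-E)^{-1}|v_a\rangle , \tag{2}
$$

where $v_a$ is $v$ coupled to the appropriate heavy spin. Until §6, all four levels are bound: $M_J<T-\frac32\Delta$ and $M_s<T-\frac12\Delta$.

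The $j=0$ channels can be eliminated exactly. Write

$$
K=\tfrac12\,\mathbf S\cdot\mathbf j+\tfrac12(\mathbf s_1-\mathbf s_2)\cdot(\mathbf j_1-\mathbf j_2).
$$

For $(S,j)=(1,1)$, the first term equals $\kappa_\sigma=-1,-\frac12,\frac12$ when $\mathbf S+\mathbf j$ has magnitude $\sigma=0,1,2$. The second term has only two nonzero matrix elements. It connects $(0,1)$ to $(1,0)$ with strength $\frac12$, and the $\sigma=0$ part of $(1,1)$ to $(0,0)$ with strength $\frac{\sqrt3}{2}$. With $Q=h_1-T\ge0$, block inversion gives

$$
F_s(E)=\langle v|[Q+g_s(h_0;E)]^{-1}|v\rangle,\qquad
F_J(M_J)=\langle v_J|[Q+g_J(h_0)]^{-1}|v_J\rangle . \tag{3}
$$

Here $h_0$ acts on the orbital and flavor variables. The operator $g_J$ is diagonal in $\sigma$, and the effective gaps are

$$
g_s(\omega;E)=T-E-\frac{\Delta^2}{4(\omega-E)},\qquad
g_{J\sigma}(\omega)=T-M_J+\kappa_\sigma\Delta-\frac{3\Delta^2\,\delta_{\sigma0}}{4(\omega-M_J)} . \tag{4}
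$$

For bound levels, they are positive for all $\omega\ge T$.

We also need the probability $q^\ell_{J\sigma}$ of finding $\sigma$ in the state $(\ell,J)$. It follows from $\sum_\sigma q^\ell_{J\sigma}=1$ and

$$
q^\ell_{J0}=\frac{2L+1}{3(2J+1)}\,\delta_{J\ell},\qquad
\sum_\sigma\kappa_\sigma q^\ell_{J\sigma}=\xi_\ell\langle\mathbf L\cdot\mathbf S\rangle_J,\qquad
\xi_{L-1}=\frac1{2L},\quad \xi_{L+1}=\frac{-1}{2(L+1)} . \tag{5}
$$

The first relation holds because $\sigma=0$ requires $J=\ell$, and has probability $\frac19$ when the heavy triplet is unpolarized. The second is the projection theorem. The physical channels have weights $\frac34q_0$, $q_1$, and $q_2+\frac14q_0$, in agreement with Ref. [8].

## 4. A Window for the Spin Singlet

Choose any weights $p_J\ge0$ that sum to one, and define

$$
\bar M=\sum_Jp_JM_J,\qquad \delta=M_s-\bar M,\qquad \delta_0=M_s^0-\sum_Jp_JM_J^0 .
$$

Weights concentrated on one $J$ select an individual splitting. The centroid weights $p_J=(2J+1)/[3(2L+1)]$ select the ultrafine splitting. For these, bare spin-orbit and tensor forces drop out of $\delta_0$.

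Form the arithmetic and harmonic means of the triplet gaps,

$$
\mathcal A_\ell(\omega)=\sum_{J,\sigma}p_Jq^\ell_{J\sigma}\,g_{J\sigma}(\omega),\qquad
\frac1{\mathcal H_\ell(\omega)}=\sum_{J,\sigma}\frac{p_Jq^\ell_{J\sigma}}{g_{J\sigma}(\omega)} . \tag{6}
$$

The singlet gap decreases monotonically with $E<\omega$. Each of the equations $g_s(\omega;E)=\mathcal A_\ell(\omega)$ and $g_s(\omega;E)=\mathcal H_\ell(\omega)$ therefore has one root. Let $M_-$ be the lowest root of the first, and $M_+$ the highest root of the second, as $\ell=L\pm1$ and $T\le\omega\le\infty$ vary. Set $\delta_\pm=M_\pm-\bar M$. These numbers depend only on $T$, $\Delta$, and the measured triplet masses.

**Main result.** *Suppose that $M_+<T-\frac12\Delta$. For every Hamiltonian of §3,*

$$
\boxed{\;\delta=Z\,\delta_0+(1-Z)\,\delta_*,\qquad \delta_-\le\delta_*\le\delta_+\;} \tag{7}
$$

*where $Z=1/[1+F_s'(E)]$ is the singlet's $Q\bar Q$ probability, evaluated at an energy between $M_s$ and $\bar M+\delta_*$. If $\delta_-<0<\delta_+$, every $\delta$ strictly between them is realized by some Hamiltonian with $\delta_0=0$ and the given triplet masses.*

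### The bounds

Regard $\mathcal A=\bigoplus_\ell\mathcal A_\ell(h_0)$ and $\mathcal H=\bigoplus_\ell\mathcal H_\ell(h_0)$ as operators on $\mathcal S$. Since $g_J$ conserves $\ell$, any $\chi\in\mathcal S$ satisfies

$$
\sum_Jp_J\langle\chi_J|g_J|\chi_J\rangle=\langle\chi|\mathcal A|\chi\rangle,\qquad
\sum_Jp_J\langle\chi_J|g_J^{-1}|\chi_J\rangle=\langle\chi|\mathcal H^{-1}|\chi\rangle . \tag{8}
$$

The operator $Q$ maps $\mathcal S$ into itself, but need not commute with anything in (8). To handle this, use the variational principle for a positive operator,

$$
\langle v|X^{-1}|v\rangle=\sup_\psi\,\big[2\,\mathrm{Re}\langle v|\psi\rangle-\langle\psi|X|\psi\rangle\big]. \tag{9}
$$

Let $\bar F=\sum_Jp_JF_J(M_J)$. Take $\chi=(Q+\mathcal A)^{-1}v$, insert $\psi=\chi_J$ in (9) with $X=Q+g_J$, and average over $J$. The result is $\bar F\ge\langle v|(Q+\mathcal A)^{-1}|v\rangle$.

For the opposite direction I use the familiar argument for parallel sums of operators [13]. Take $\chi=(Q+\mathcal H)^{-1}v$, so that $v=Q\chi+\mathcal H\chi$. Maximizing the $Q$ and $g_J$ parts of (9) separately can only raise the supremum, so

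$$
F_J(M_J)\le\langle\chi|Q|\chi\rangle+\langle(\mathcal H\chi)_J|\,g_J^{-1}\,|(\mathcal H\chi)_J\rangle .
$$

By (8), the average of the right side is $\langle\chi|Q+\mathcal H|\chi\rangle$. Hence

$$
\langle v|(Q+\mathcal A)^{-1}|v\rangle\le\bar F\le\langle v|(Q+\mathcal H)^{-1}|v\rangle . \tag{10}
$$

The definitions of $M_\pm$ imply $\mathcal A\le g_s(h_0;M_-)$ and $g_s(h_0;M_+)\le\mathcal H$. Inversion reverses inequalities between positive operators, so

$$
F_s(M_-)\le\bar F\le F_s(M_+). \tag{11}
$$

By continuity, $\bar F=F_s(\bar M+\delta_*)$ for some $\delta_*$ in the window. The mass equations (2) and the mean-value theorem now give

$$
\delta-\delta_0=F_s(\bar M+\delta_*)-F_s(\bar M+\delta)=F_s'(E)\,(\delta_*-\delta),
$$

which is (7).

### The window cannot be narrowed

Take a single $\ell$, and let $h_0=\omega$ and $Q=\Lambda$ be numbers. At $\Lambda=0$, the upper bound in (10) is an equality. As $\Lambda\to\infty$, the harmonic mean of $\Lambda+g_{J\sigma}$ tends to $\Lambda+\mathcal A_\ell$. Thus $\delta_*$ can approach either edge.

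Given a target $\delta$ inside the window, choose one such set of channels with $\delta_*>\delta$ and another with $\delta_*<\delta$. Their contributions to $\bar F-F_s(M_s)$ have opposite signs, and each scales with its own $\|v\|^2$. Adjust the two strengths so that the sum equals $\delta$, and define $M_a^0=M_a+F_a(M_a)$. This Hamiltonian has the prescribed masses and $\delta_0=0$, which completes the proof.

Both strengths can also be increased indefinitely at fixed $\delta$. The same four masses are therefore compatible with arbitrarily small $Z$.

### Mixing with other quarkonium levels

Now admit all $Q\bar Q$ levels, with any spin-dependent forces among them. Let $\phi$ be the normalized radial $Q\bar Q$ wave function of the physical singlet. Let $v$ be the state that the vertex produces from $\phi$, and let $M^0_a$ denote expectation values of $H_{Q\bar Q}$ in $\phi$.

Eliminating the meson pairs leaves an operator $W_J=H_{Q\bar Q}-M_J-\hat F_J(M_J)$ in each triplet sector. The singlet still obeys (2), while

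$$
M_J=M_J^0-F_J(M_J)-\eta_J,\qquad \eta_J=\langle\phi,{}^3L_J|W_J|\phi,{}^3L_J\rangle .
$$

So (7) remains exact with $\delta_0$ replaced by $\delta_0+\sum_Jp_J\eta_J$.

Because $W_J$ annihilates the true triplet wave function, $\eta_J$ is quadratic in the mismatch between that function and $\phi$. If $M_J$ is the lowest level with its quantum numbers, then $W_J\ge0$ and $\eta_J\ge0$. *For the 1P multiplets, the lower bound survives arbitrary radial and P–F mixing.*

## 5. The Bound Multiplets

From here on I use centroid weights. For $L=1$, the nonzero products $p_Jq^\ell_{J\sigma}$ are:

* $\ell=0$: $\frac19,\frac13,\frac59$ for $(J,\sigma)=(0,0),(1,1),(2,2)$.
* $\ell=2$: $\frac19,\frac1{12},\frac14,\frac19,\frac14,\frac7{36}$ for $(J,\sigma)=(0,2),(1,1),(1,2),(2,0),(2,1),(2,2)$.

The arithmetic mean is $\mathcal A_\ell=T-\bar M-\Delta^2/[12(\omega-M_{J=\ell})]$. The $J=0$ level is the lightest, and $3/(\omega-M_-)-1/(\omega-M_{J=0})$ decreases with $\omega$. The lower edge therefore occurs at $\ell=0$ and $\omega=T$:

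$$
\delta_-=-\frac{\Delta^2}{12}\left[\frac3{T-\bar M-\delta_-}-\frac1{T-M_{J=0}}\right]. \tag{12}
$$

The upper edge is

$$
\delta_+=T-\bar M-\mathcal H_2(\infty). \tag{13}
$$

This is the root at $\ell=2$ and $\omega=\infty$, so we need only check that no other root is higher. For $\ell=0$ it suffices that $\mathcal H_0(T)\ge\mathcal H_2(\infty)$. For $\ell=2$, the harmonic mean is concave in $1/(\omega-M_{J=2})$, so it suffices that

$$
[\mathcal H_2(\infty)-\mathcal H_2(T)]\,\max\{T-M_{J=2},\,\mathcal H_2(\infty)\}\le\Delta^2/4 .
$$

All three multiplets in Table 1 meet both conditions.

**Table 1.** Windows for the P-wave ultrafine splitting, in MeV. Masses are from Ref. [14], with $T=3946.5$ MeV for charm and $10626.9$ MeV for bottom. Measured splittings are as quoted in Ref. [5].

| | $c\bar c$ 1P | $b\bar b$ 1P | $b\bar b$ 2P |
|---|---|---|---|
| $\Delta$ | 141.3 | 45.2 | 45.2 |
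| $T-M_{J=0}$ | 531.8 | 767.46 | 394.40 |
| $T-M_{J=1}$ | 435.8 | 734.12 | 371.44 |
| $T-M_{J=2}$ | 390.3 | 714.69 | 358.25 |
| $T-\bar M$ | 421.19 | 727.03 | 366.66 |
| $\mathcal H_0(T)$ | 412.41 | 726.61 | 365.49 |
| $\mathcal H_2(T)$ | 379.11 | 724.86 | 362.97 |
| $\mathcal H_2(\infty)$ | 391.17 | 725.14 | 363.62 |
| **Window $[\delta_-,\delta_+]$** | **[−8.5, 30.0]** | **[−0.48, 1.89]** | **[−0.96, 3.04]** |
| Eq. (14), $\ell=0$ | −3.0 | −0.28 | −0.22 |
| Eq. (14), $\ell=2$ | 29.3 | 1.47 | 2.29 |
| Measured $\delta$ | 0.08(13) | −0.57(84) | −0.44(1.26) |

The bottomonium windows are only a few times the present experimental errors, and they hold however large the individual mass shifts may be.

A smaller meson-pair probability shrinks the induced splitting in proportion. The Born–Oppenheimer estimates are $0.1\%$ for 1P and $0.4\%$ for 2P [11,15]. With these values, the term $(1-Z)\delta_*$ is at most about 2 keV and 12 keV, respectively.

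**Signs and orderings.** For noninteracting mesons, an amplitude concentrated at threshold in a single partial wave gives

$$
\delta_*=T-\bar M-\tfrac12\Big[\mathcal H_\ell(T)+\sqrt{\mathcal H_\ell(T)^2+\Delta^2}\Big]. \tag{14}
$$

Table 1 shows that S-wave pairs put the singlet *below* the centroid. In charmonium they also give $F_0>F_1>F_s>F_2$, the reverse of the ordering observed in Ref. [8]. Neither regularity noted there follows from the symmetry alone.

**Purity.** Every measured splitting is compatible with the interior of its window. By the construction in §4, a small ultrafine splitting cannot by itself establish that a multiplet is mostly $Q\bar Q$. The test of Ref. [9] works in one direction only.

**The $\psi'$–$\eta_c'$ interval.** References [1,2] found that open charm narrows this interval. For noninteracting mesons and an unmixed 2S doublet, it always does.

The three channels have weights $(1,4,7)/12$ for the triplet and $(0,6,6)/12$ for the singlet. Their difference, $(1,-2,1)/12$, is a second difference of a convex energy denominator. Thus $F_{\psi'}(E)>F_s(E)$ below the $D\bar D$ threshold. Convexity of $F_s$ and the observed ordering $M_{\psi'}>M_{\eta_c'}$ then give

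$$
M_{\psi'}-M_{\eta_c'}<Z_{\eta_c'}\,(M^0_{\psi'}-M^0_{\eta_c'}). \tag{15}
$$

The physical and bare intervals quoted in Ref. [1], $48.3$ and $67$ MeV, require $Z_{\eta_c'}>0.72$.

## 6. Across the Charm Threshold

Both $\psi(3770)$ and $\psi_3(3842)$ decay to $D\bar D$, so the 1D multiplet needs a separate argument. In this section I take noninteracting mesons, an unmixed multiplet, and $\delta_0=0$. Resonance masses are defined by the real part of (2).

The triplet masses $3773.7$, $3823.5$, and $3842.7$ MeV [14] give $\bar M=3822.5$ MeV and $G\equiv T-\bar M=124.0$ MeV. All energies below are in MeV.

Let $\rho_\ell(\epsilon)\ge0$ be the spectral density of $v$ at kinetic energy $\epsilon$. The two decays occur at $x_1=39.15$ in $\ell=1$, and at $x_3=108.15$ in $\ell=3$. I impose one condition on the shape of $\rho_\ell$:

> For $0<\epsilon<2x_\ell$, $\rho_\ell(\epsilon)$ lies between $\rho_\ell(x_\ell)$ and the threshold law $\rho_\ell(x_\ell)(\epsilon/x_\ell)^{\ell+1/2}$. At higher energies it does not exceed the threshold law.

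A form factor may thus soften the threshold rise, but may not reverse it immediately.

Define

$$
\frac1{Z_0}=1+\sum_\ell\int\frac{\rho_\ell\,d\epsilon}{(\epsilon+G)^2},\qquad
\gamma_\ell=2\pi Z_0\,\frac{\rho_\ell(x_\ell)}{12\,p_{J=\ell}} .
$$

The $\gamma_\ell$ are the golden-rule $D\bar D$ widths, with the common normalization $Z_0$. I shall show that

$$
-\frac{G\,I_-}{G-I_-}\le\delta\le I_+,\qquad
\begin{aligned}I_-&=0.052\,\gamma_1+0.116\,\gamma_3,\\ I_+&=20\,(1-Z_0)+0.096\,\gamma_1+1.27\,\gamma_3,\end{aligned} \tag{16}
$$

provided that $I_\pm<G-\frac12\Delta$.

### Reduction to one integral

The mass equations give $\Phi(\delta)=I$, where

$$
\Phi(\delta)=Z_0\,[\delta+F_s(\bar M+\delta)-F_s(\bar M)],\qquad
I=Z_0\sum_\ell\mathrm P\!\!\int\rho_\ell R_\ell\,d\epsilon,\qquad
R_\ell=\sum_i\frac{w_i^\ell}{\epsilon+d_i}.
$$

The gaps and weights follow from (5) and appear in Table 2.

**Table 2.** Threshold minus mass, $d_i$, and signed channel weights for the 1D levels. The singlet is placed at $\bar M$.

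| Level | Channel | $d_i$ | $w^1_i$ | $w^3_i$ |
|---|---|---|---|---|
| $^3D_1$ | $D\bar D$ | −39.15 | 1/12 | 0 |
| | $D\bar D^*$ | 102.15 | 1/12 | 0 |
| | $D^*\bar D^*$ | 243.45 | 1/30 | 1/5 |
| $^3D_2$ | $D\bar D^*$ | 52.35 | 1/4 | 1/9 |
| | $D^*\bar D^*$ | 193.65 | 1/12 | 2/9 |
| $^3D_3$ | $D\bar D$ | −108.15 | 0 | 1/12 |
| | $D\bar D^*$ | 33.15 | 0 | 2/9 |
| | $D^*\bar D^*$ | 174.45 | 7/15 | 29/180 |
| $^1D_2$ | $D\bar D^*$ | 53.35 | −1/2 | −1/2 |
| | $D^*\bar D^*$ | 194.65 | −1/2 | −1/2 |

Convexity of the squared denominators gives $\Phi'\ge1$ for $\delta\ge0$, and $\Phi'\ge G^2/(G-\delta)^2$ for $\delta<0$. Since $\Phi(0)=0$, it is enough to prove $-I_-\le I\le I_+$.

The sums $\sum_iw_i$ and $\sum_iw_id_i$ vanish, so

$$
(\epsilon+G)^2R_\ell=\sum_i\frac{w_i^\ell(G-d_i)^2}{\epsilon+d_i}=\frac{a_\ell}{t-1}+c_\ell(\epsilon),\qquad t=\frac{\epsilon}{x_\ell}.
$$

Here $a_\ell=(G+x_\ell)^2/(12x_\ell)$, so $a_1=56.66$ and $a_3=41.53$. The function $c_\ell$ collects the closed channels.

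For positive $d$ and $d'$, the ratio $(\epsilon+d')/(\epsilon+d)$ lies between $1$ and $d'/d$. Compare the terms with $d<110$ to the singlet term with $d'=53.35$, and the rest to that with $d'=194.65$. Keeping the $d=33.15$ term intact in the last inequality, we find

$$
-\frac{1800}{\epsilon+53.35}<c_1<0,\qquad
0<c_3<\frac{1835}{\epsilon+33.15}-\frac{1835}{\epsilon+53.35}+\frac{1900}{\epsilon+194.65}. \tag{17}
$$

In particular, $c_3<31$ everywhere and $c_3<8$ for $t>1$. Each $R_\ell$ is negative below its pole and positive above it.

### The lower bound

Discard the positive contribution from $\epsilon>2x_\ell$. On the remaining interval, $[\rho_\ell(\epsilon)-\rho_\ell(x_\ell)]R_\ell\ge0$, and the principal value of the pole term vanishes. Therefore

$$
\mathrm P\!\!\int\rho_\ell R_\ell\,d\epsilon\ \ge\ \rho_\ell(x_\ell)\sum_{d_i>0}w_i^\ell\ln\!\Big(1+\frac{2x_\ell}{d_i}\Big).
$$

The sum is $-0.134$ for $\ell=1$ and $-0.130$ for $\ell=3$. Expressing $\rho_\ell(x_\ell)$ through $\gamma_\ell$ gives $I\ge-I_-$.

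### The upper bound

Subtract $20$ from $(\epsilon+G)^2R_\ell$, which subtracts $20(1-Z_0)$ from $I$. Let $m_\ell(t)$ be $\rho_\ell/(\epsilon+G)^2$, normalized to one at $t=1$.

For $t<1$, the subtracted kernel is negative and $m_\ell\ge t^{\ell+1}$.

For $t>1$, the subtracted kernel is at most $a_\ell[1/(t-1)-1/b_\ell]$, where $b_1=a_1/20=2.833$ and $b_3=a_3/12=3.461$. We may discard the negative contribution from $t>1+b_\ell$. Put $\theta=x_\ell/(G+x_\ell)$. The inequality $1-\theta+\theta t\ge t^\theta$ gives $m_\ell\le t^{\ell+1/2-2\theta}$. On the intervals that remain, $m_1\le1+1.04(t-1)$ and $m_3\le t^3$.

The principal-value integrals are now elementary:

$$
I-20(1-Z_0)\le\sum_\ell\frac{p_{J=\ell}\,\gamma_\ell}{2\pi}N_\ell,
$$

$$
N_1=\tfrac32+\ln b_1-1+0.52\,b_1=3.015,
$$

$$
N_3=\tfrac{25}{12}+\frac{11}{5a_3}+\ln b_3-1+\tfrac32b_3+\tfrac12b_3^2+\tfrac1{12}b_3^3=17.01 .
$$

This establishes $I\le I_+$, and with it (16).

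### Where to look for $\eta_{c2}$

Setting $\gamma_1$ and $\gamma_3$ equal to the measured widths, $27.2$ and $2.8$ MeV [14], gives, for any $Z_0$,

$$
3820.7\ \text{MeV}<M(\eta_{c2})<3848.7\ \text{MeV}. \tag{18}
$$

That identification is an approximation, because a resonance width contains the level's own residue in place of $Z_0$. Doubling both $\gamma_\ell$ widens the interval only to $3818.9$–$3854.9$ MeV.

The singlet stays below the $D^0\bar D^{*0}$ threshold, and hence narrow, even if both $\gamma_\ell$ are four times the measured widths. The Cornell calculation [1,2] put the singlet about 2 MeV above its centroid, which is inside the interval. Published mass predictions mostly span $3796$–$3837$ MeV [16], and the lower half of that range is excluded under the present assumptions.

## 7. Outlook

Equation (7) extends the zeroth- and first-order loop theorems to all orders and to interacting mesons. It also identifies the best bounds that these assumptions allow. Sharper measurements of the $h_b$ masses would test it directly.

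These are results about a class of Hamiltonians, and they do not cover every effect in QCD. I have omitted heavy-spin dependence of the vertex and of meson–meson forces, which can contribute at the same order in $1/m_Q$. I have also omitted excited heavy mesons and the dependence of $\Delta$ on flavor and momentum. A splitting outside the window would require one of these effects, a floor $T$ below the spin-averaged threshold, a bare spin-spin force, or the mixing term $\eta_J$.

Unlike the windows of Table 1, the interval (18) is not optimal, and it neglects 2S–1D mixing. The 2P charmonium multiplet, where $X(3872)$ sits on an S-wave threshold, remains outside the reach of these bounds.
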